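\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[noadjust]{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\AVT}{\mathrm{AVT}}
\newcommand{\ALL}{\mathcal{ALL}}

\begin{document}

\title{A Short Proof of the Redundancy Bounds for $\ell$-Read Codes via Alternating VT Syndromes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple model of nanopore sequencing replaces a $q$-ary sequence of length $n$ by the multi-sets seen through a sliding window of length $\ell$. An $\ell$-read $(n,d)_q$-code keeps these outputs at Hamming distance at least $d$. Sun and Ge proved that for $\ell=2$ the optimal redundancy is $O(\log_q\log_q n)$ when $d\in\{3,4\}$, and is $\log_q n+O(\log_q\log_q n)$ when $d=5$. We give a short, self-contained proof. After multiplication by $(-1)^i$, the difference of two sequences becomes a step function that can jump only where their outputs disagree. Consequently, $d-2$ signed power sums suffice for each $d\in\{3,4,5\}$, and no parity cases arise. The bounds also improve. For $d=5$, the redundancy falls from $\log_q n+4\log_q\log_q n+O(1)$ to $\log_q n+2\log_q\log_q n+O(1)$. For $d=3$, the optimum is $\log_q\log_q n+o(1)$ over every alphabet.
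\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} stored in DNA must be read back by sequencing, and nanopore devices are attractive for this purpose because they are portable and handle long strands. Such a device measures a current that depends on several consecutive nucleotides at once, and each measurement may be wrong \cite{Mao}. Banerjee \emph{et al.} \cite{Banerjee24} modeled the measurement as the multi-set of the $\ell$ symbols in the pore, and studied codes correcting one wrong measurement when $\ell\geq 3$. For deletion errors in a related model, where the whole window is observed, see \cite{XieChen,YeGe}.

Sun and Ge \cite{SunGe} sharpened the result of \cite{Banerjee24} and treated minimum distances three, four, and five for $\ell=2$. The hardest of their bounds is the one for distance five. They classify, by induction, the pairs of sequences whose outputs are at a given distance, and then intersect two auxiliary codes with seven congruences in total. The second auxiliary code is verified by computing syndromes in eight parity cases; it was later reused in \cite{SunGe25}. We are not aware of a shorter published proof.

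In this paper we prove the following theorem, which implies all of their bounds on $\ell$-read $(n,d)_q$-codes \cite[Table I]{SunGe}. Here $\rho_q(n,\ell,d)$ denotes the optimal redundancy. Table \ref{tab:result} compares the two sets of bounds.

\begin{theorem}\label{thm:main}
Fix $q\geq 2$ and let $n\to\infty$.
\begin{enumerate}[(i)]
\item $\rho_q(n,2,3)=\log_q\log_q n+o(1)$.
\item $\log_q\log_q n-o(1)\leq\rho_q(n,2,4)\leq 2\log_q\log_q n+\log_q 4+o(1)$, and $\rho_2(n,2,4)\leq\log_2\log_2 n+2+o(1)$.
\item $\log_q((q-1)n+1)\leq\rho_q(n,2,5)\leq\log_q n+2\log_q\log_q n+O(1)$.
\item $\rho_q(n,\ell,3)\leq\log_q\log_q n-\log_q 2+o(1)$ for $\ell\geq 3$.
\end{enumerate}
\end{theorem}

Our starting point is a construction of \cite{SunGe}, which takes Varshamov--Tenengolts (VT) syndromes of the sums $x[i-1]+x[i]\bmod q$ and applies a Vandermonde argument adapted from Liu and Xing \cite{LiuXing}. We keep these sums as integers and give them the sign $(-1)^i$. The differences between two sequences then telescope, so the syndrome of order zero costs nothing and the parities of positions and lengths play no role.

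Section \ref{sec:structure} proves the two lemmas that express this idea. Section \ref{sec:d34} shows that they settle distances three and four at once. Section \ref{sec:d5} treats distance five, where they leave a single configuration, which a two-line computation excludes. Section \ref{sec:ell} treats $\ell\geq 3$, and Section \ref{sec:concl} concludes. The two lower bounds, the binary code for distance four, and the code for $\ell\geq 3$ follow the ideas of \cite{SunGe}. We include short proofs of them, so that Theorem \ref{thm:main} uses no result from the coding literature.

\begin{table}[h]
\renewcommand\arraystretch{1.4}
\caption{Bounds on $\rho_q(n,\ell,d)$, up to terms of order $o(1)$. Logarithms are to base $q$.}
\label{tab:result}
\centering
\begin{tabular}{cccc}
\hline\hline
Parameters & Lower Bound (\cite{SunGe} and here) & Upper Bound in \cite{SunGe} & Upper Bound Here\\
\hline
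$\ell=2$, $d=3$ & $\log\log n$ & $\log\log n+1-\log 2$ & $\log\log n$\\
$\ell=2$, $d=4$, $q\geq 3$ & $\log\log n$ & $2\log\log n+\log(16(3q-2))$ & $2\log\log n+\log 4$\\
$\ell=2$, $d=4$, $q=2$ & $\log\log n$ & $\log\log n+\log 6$ & $\log\log n+\log 4$\\
$\ell=2$, $d=5$ & $\log((q-1)n+1)$ & $\log n+4\log\log n+O(1)$ & $\log n+2\log\log n+O(1)$\\
$\ell\geq 3$, $d=3$ & & $\log\log n-\log 2$ & $\log\log n-\log 2$\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Notations}

We write $\Sigma_q=\{0,\ldots,q-1\}$ and $[i,j]=\{i,\ldots,j\}$, the latter being empty if $i>j$. A sequence $\bx\in\Sigma_q^n$ has entries $x[1],\ldots,x[n]$, and we put $x[i]=0$ for every other integer $i$. An \emph{alternating} sequence has the form $abab\cdots$ with $a\neq b$, and may have length one. Its \emph{swap} is the sequence $baba\cdots$ of the same length.

Throughout, $q$ is fixed,
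\[
P\triangleq\lceil\log_q n+\log_q\log_q n\rceil,
\]
and $n$ is large; in particular $P\geq q$. The set $\ALL(n,P)$ consists of the sequences in $\Sigma_q^n$ that have no alternating substring longer than $P$.

\subsection{Models and Codes}

\begin{definition}
The \emph{$\ell$-read vector} $\mathcal{R}_\ell(\bx)$ of $\bx\in\Sigma_q^n$ has as its $i$-th entry the multi-set $\{\{x[i-\ell+1],\ldots,x[i]\}\}$, for $i\in[1,n+\ell-1]$. A set $\mathcal{C}\subseteq\Sigma_q^n$ is an \emph{$\ell$-read $(n,d)_q$-code} if the $\ell$-read vectors of any two of its members differ in at least $d$ entries. Its \emph{redundancy} is $n-\log_q|\mathcal{C}|$, and $\rho_q(n,\ell,d)$ is the least redundancy of such a code.
\end{definition}

\subsection{Standard Facts}

By the prime number theorem, the least prime above $N$ is $(1+o(1))N$. We also use the following count, which is familiar from \cite{Cai,SunGe}.

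\begin{lemma}\label{lem:count}
If $\ALL(n,P)$ is partitioned into at most $K$ classes, then some class has redundancy at most $\log_q K+o(1)$.
\end{lemma}

\begin{IEEEproof}
An alternating substring of length $P+1$ is determined by its position and its first two symbols. So at most $nq^2\cdot q^{n-P-1}=o(q^n)$ sequences lie outside $\ALL(n,P)$, and the largest class has at least $(1-o(1))q^n/K$ members.
\end{IEEEproof}

\section{Characterization of Two Sequences by Their Signed Difference}\label{sec:structure}

Given distinct $\bx,\by\in\Sigma_q^n$, let $i_1<\cdots<i_m$ be the positions in $[1,n+1]$ at which their $2$-read vectors differ. Put
\[
z[i]\triangleq(-1)^i(x[i]-y[i]),\qquad c_0\triangleq 0,\qquad c_j\triangleq z[i_j]\quad\text{for } j\in[1,m].
\]
We keep this notation through Section \ref{sec:d5}. Everything rests on the identity
\begin{equation}\label{eq:jump}
z[i]-z[i-1]=(-1)^i\big((x[i-1]+x[i])-(y[i-1]+y[i])\big).
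\end{equation}
The next lemma is all that we need in place of the classification in \cite[Section III]{SunGe}.

\begin{lemma}\label{lem:step}
We have $m\geq 2$, and the following hold.
\begin{enumerate}[(a)]
\item $z$ equals $c_j$ on $[i_j,i_{j+1}-1]$ for $j\in[1,m-1]$, and vanishes elsewhere. Moreover, $c_1\neq 0$, $c_{m-1}\neq 0$, and $c_m=0$.
\item If $c_j\neq 0$, then on $[i_j,i_{j+1}-1]$ the sequence $\bx$ is alternating and $\by$ is its swap. Hence $i_{j+1}-i_j\leq P$ if $\bx\in\ALL(n,P)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Equal multi-sets have equal sums, so by \eqref{eq:jump}, $z$ can change only at $i_1,\ldots,i_m$. Since $z$ is not identically zero and $z[0]=z[n+1]=0$, we get $m\geq 2$ and the stated shape, with $c_m=0$. At each $i_j$ the multi-sets differ, so $z[i_j-1]=c_{j-1}$ and $z[i_j]=c_j$ are not both zero. Taking $j=1$ and $j=m$ gives $c_1\neq 0$ and $c_{m-1}\neq 0$.

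(b) For $i_j<i<i_{j+1}$ we have $\{\{x[i-1],x[i]\}\}=\{\{y[i-1],y[i]\}\}$ and $x[i-1]\neq y[i-1]$. This forces $(x[i],y[i])=(y[i-1],x[i-1])$.
\end{IEEEproof}

\begin{definition}
For $k\geq 0$, the \emph{$k$-th alternating VT syndrome} of $\bx$ is the integer
\[
\AVT^{(k)}(\bx)\triangleq\sum_{i=1}^{n+1}(-1)^i\,i^k\,(x[i-1]+x[i]).
\]
\end{definition}

By \eqref{eq:jump} and Lemma \ref{lem:step}(a),
\begin{equation}\label{eq:delta}
\Delta_k\triangleq\AVT^{(k)}(\bx)-\AVT^{(k)}(\by)=\sum_{j=1}^{m}(c_j-c_{j-1})\,i_j^k .
\end{equation}
In particular, $\Delta_0=c_m-c_0=0$ for every pair of sequences.

\begin{lemma}\label{lem:gap}
Let $d\geq 3$, let $p>(d-2)P$ be a prime, and let $\bx\neq\by\in\ALL(n,P)$. If $m<d$ and $p$ divides $\Delta_1,\ldots,\Delta_{d-2}$, then $c_j=0$ for some $j\in[2,m-2]$.
\end{lemma}

\begin{IEEEproof}
Suppose not. By Lemma \ref{lem:step}, $c_1,\ldots,c_{m-1}$ are all nonzero and $i_m-i_1\leq(m-1)P<p$. Write $f(X)=\prod_{j=2}^{m}(X-i_j)=\sum_{k=0}^{m-1}f_kX^k$. By \eqref{eq:delta},
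\[
\sum_{k=0}^{m-1}f_k\Delta_k=\sum_{j=1}^{m}(c_j-c_{j-1})f(i_j)=c_1\prod_{j=2}^{m}(i_1-i_j).
\]
The left side is divisible by $p$, because $\Delta_0=0$ and $m-1\leq d-2$. The right side is a product of nonzero integers of absolute value less than $p$, which is a contradiction.
\end{IEEEproof}

\section{$2$-Read Codes with a Minimum Distance of Three or Four}\label{sec:d34}

\subsection{Lower Bound}

The following is a condensed form of the clique-cover argument of \cite{SunGe}, which goes back to Chrisnata \emph{et al.} \cite{Chrisnata}.

\begin{theorem}\label{thm:lower3}
$\rho_q(n,2,4)\geq\rho_q(n,2,3)\geq\log_q\log_q n-o(1)$.
\end{theorem}

\begin{IEEEproof}
Only the second inequality needs proof. Let $L=\lfloor\log_q n-2\log_q\log_q n\rfloor$. For $s\in[0,L]$, let $\bg_s$ be the length-$L$ word $0101\cdots$ with its first $s$ bits complemented. Any two of these words differ by the swap of one alternating substring. Such a swap, made inside any sequence, changes only the two read entries that straddle its ends.

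Cut each sequence into $\lfloor n/L\rfloor$ blocks of length $L$ and a remainder, and call a block \emph{special} if it equals some $\bg_s$. Among sequences with a special block, group together those whose first special block is in the same place and that agree outside it. Each group has $L+1$ members, at most one of which lies in a given $2$-read $(n,3)_q$-code. The number of sequences with no special block is
\[
q^n\big(1-(L+1)q^{-L}\big)^{\lfloor n/L\rfloor}\leq q^n\exp\big(-nq^{-L}/2\big)\leq q^n\exp\big(-(\log_q n)^2/2\big)=o(q^n/L).
\]
So the code has at most $(1+o(1))q^n/\log_q n$ members.
\end{IEEEproof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper34}
Let $d\in\{3,4\}$, and let $p$ be the least prime above $(d-2)P$. For any integers $a_k$, the set
\[
\mathcal{C}_d\triangleq\big\{\bx\in\ALL(n,P):\ \AVT^{(k)}(\bx)\equiv a_k\pmod p\ \text{ for } k\in[1,d-2]\big\}
\]
is a $2$-read $(n,d)_q$-code. For some choice of the $a_k$, its redundancy is at most $(d-2)\log_q\big((d-2)\log_q n\big)+o(1)$.
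\end{theorem}

\begin{IEEEproof}
If two distinct members had $m<d$, then $[2,m-2]$ would be empty, contrary to Lemma \ref{lem:gap}. The redundancy follows from Lemma \ref{lem:count} with $K=p^{d-2}$.
\end{IEEEproof}

\subsection{Improved Upper Bound for the Binary Alphabet}

For $\bx\in\Sigma_2^n$, let $T(\bx)\triangleq\{i\in[1,n+1]:x[i-1]\neq x[i]\}$. This set has even size, because $x[0]=x[n+1]$. The next code is that of \cite[Section V]{SunGe}, except that this evenness replaces a check with three values by a check with two.

\begin{theorem}\label{thm:binary}
Let $q=2$. For any $a_0\in\{0,2\}$ and any integer $a_1$, the set
\[
\Big\{\bx\in\ALL(n,P):\ |T(\bx)|\equiv a_0\pmod 4,\ \ \sum_{i\in T(\bx)}i\equiv a_1\pmod{2P+1}\Big\}
\]
is a $2$-read $(n,4)_2$-code. For some choice of $a_0,a_1$, its redundancy is at most $\log_2\log_2 n+2+o(1)$.
\end{theorem}

\begin{IEEEproof}
Suppose that two distinct members have $m\leq 3$. By Lemma \ref{lem:step}, they differ exactly on $[i_1,i_m-1]$, and $0<i_m-i_1\leq 2P$. So $T(\bx)$ and $T(\by)$ have symmetric difference $\{i_1,i_m\}$. By the first congruence, each set contains one of these two elements. The two sums then differ by $\pm(i_m-i_1)$, which violates the second congruence. Lemma \ref{lem:count} with $K=2(2P+1)$ gives the redundancy.
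\end{IEEEproof}

Theorems \ref{thm:lower3}, \ref{thm:upper34}, and \ref{thm:binary} prove parts (i) and (ii) of Theorem \ref{thm:main}.

\section{$2$-Read Codes with a Minimum Distance of Five}\label{sec:d5}

\subsection{Lower Bound}

As in \cite{SunGe}, the lower bound is the Hamming bound.

\begin{theorem}\label{thm:lower5}
$\rho_q(n,2,5)\geq\log_q((q-1)n+1)$.
\end{theorem}

\begin{IEEEproof}
Changing one symbol changes at most two read entries. So distinct members of a $2$-read $(n,5)_q$-code differ in at least three symbols. The Hamming balls of radius one around them are therefore disjoint, and each has $(q-1)n+1$ elements.
\end{IEEEproof}

\subsection{Upper Bound}

We use three syndromes and enlarge the modulus of the second. Let $p$ be the least prime above $2qP$, and let $p'$ be the least prime above $2n/p$. Since $n$ is large, $p'>p$.

\begin{theorem}\label{thm:upper5}
For any integers $a_1,a_2,a_3$, the set $\mathcal{C}_5$ of all $\bx\in\ALL(n,P)$ with
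\[
\AVT^{(1)}(\bx)\equiv a_1\pmod{p},\qquad
\AVT^{(2)}(\bx)\equiv a_2\pmod{pp'},\qquad
\AVT^{(3)}(\bx)\equiv a_3\pmod{p}
\]
is a $2$-read $(n,5)_q$-code. For some choice of $a_1,a_2,a_3$, its redundancy is at most $\log_q n+2\log_q\log_q n+O(1)$.
\end{theorem}

\begin{IEEEproof}
Suppose that two distinct members have $m\leq 4$. As $p>3P$, Lemma \ref{lem:gap} with $d=5$ forces $m=4$ and $c_2=0$. Put $u=c_1(i_2-i_1)$ and $v=c_3(i_4-i_3)$. By Lemma \ref{lem:step}, these are nonzero integers of absolute value at most $(q-1)P<p/2$. Equation \eqref{eq:delta} reads
\[
-\Delta_1=u+v,\qquad -\Delta_2=u(i_1+i_2)+v(i_3+i_4).
\]
Since $p$ divides $\Delta_1$ and $|u+v|<p$, we have $v=-u$. Hence
\[
\Delta_2=u\,(i_3+i_4-i_1-i_2).
\]
The first factor is coprime to $pp'$, because $0<|u|<p<p'$. The second factor is positive and at most $2n<pp'$. So $pp'$ does not divide $\Delta_2$, which is a contradiction.

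Finally, $p=O(\log_q n)$ and $pp'=O(n)$, so Lemma \ref{lem:count} with $K=p^2\cdot pp'$ gives the redundancy.
\end{IEEEproof}

Theorems \ref{thm:lower5} and \ref{thm:upper5} prove part (iii) of Theorem \ref{thm:main}.

\begin{remark}
The preprint \cite{Banerjee25} states a lower bound of $t\log_2 n-O(1)$ on the redundancy of binary $\ell$-read codes of minimum distance $2t+1$, for all $t,\ell\geq 2$. For $t=\ell=2$, that statement is incompatible with Theorem \ref{thm:upper5}, as it already is with \cite{SunGe}.
\end{remark}

\section{$\ell$-Read Codes with a Minimum Distance of Three for $\ell\geq 3$}\label{sec:ell}

The following lemma is one direction of a characterization due to Banerjee \emph{et al.} \cite{Banerjee24}. We prove it by again differencing consecutive windows.

\begin{lemma}\label{lem:ell}
Let $\ell\geq 3$, and suppose that the $\ell$-read vectors of $\bx\neq\by\in\Sigma_q^n$ differ in at most two entries. Then there are symbols $a\neq b$ and integers $s,t\geq 1$ such that $\by$ arises from $\bx$ by replacing $ab$ with $ba$ at the positions $s+k\ell,\,s+k\ell+1$, for each $k\in[0,t-1]$.
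\end{lemma}

\begin{IEEEproof}
Let $e_0,\ldots,e_{q-1}$ be the unit vectors of $\mathbb{Z}^q$. Put $\delta[i]=e_{x[i]}-e_{y[i]}$ and $W[i]=\delta[i-\ell+1]+\cdots+\delta[i]$, so that $W[i]\neq 0$ exactly where the read vectors differ. Let $s$ and $r$ be the first and last indices at which $\delta\neq 0$. Then $W[s]=\delta[s]$ and $W[r+\ell-1]=\delta[r]$ are nonzero, so every other $W[i]$ vanishes.

Since $\ell\geq 3$, the interval $[s,r+\ell-2]$ contains $s+1$ and $r+1$. The identity $\delta[i]-\delta[i-\ell]=W[i]-W[i-1]$ gives $\delta[s+1]=-\delta[s]$, and $\delta[i]=\delta[i-\ell]$ for $i\in[s+2,r+\ell-2]$. Thus, on $[s,r+\ell-2]$, $\delta$ repeats the length-$\ell$ pattern $(\delta[s],-\delta[s],0,\ldots,0)$. As $\delta[r]\neq 0=\delta[r+1]$, we get $r=s+(t-1)\ell+1$ for some $t\geq 1$. The claim follows with $a=x[s]$ and $b=y[s]$.
\end{IEEEproof}

We can now use the code of \cite[Section IV]{SunGe}. Let $Q=\lceil P/2\rceil$. Call $\bx$ \emph{good} if there is no $s$ for which the same two-symbol word occurs in $\bx$ at all of the positions $s,s+\ell,\ldots,s+(Q-1)\ell$. Let $\mathrm{Inv}(\bx)$ be the number of pairs $1\leq i<j\leq n$ with $x[i]>x[j]$.

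\begin{theorem}\label{thm:ell}
For $\ell\geq 3$, the good sequences with a prescribed value of $\mathrm{Inv}(\bx)\bmod Q$ form an $\ell$-read $(n,3)_q$-code. For some value, its redundancy is at most $\log_q\log_q n-\log_q 2+o(1)$.
\end{theorem}

\begin{IEEEproof}
The $t$ adjacent transpositions in Lemma \ref{lem:ell} all change $\mathrm{Inv}$ by the same amount $\pm 1$. If $\bx$ is good, then $0<t<Q$, so $\mathrm{Inv}(\bx)\not\equiv\mathrm{Inv}(\by)\pmod Q$. At most $nq^2\cdot q^{n-2Q}=o(q^n)$ sequences fail to be good, so the largest of the $Q$ classes has redundancy at most $\log_q Q+o(1)$.
\end{IEEEproof}

This proves part (iv) and completes the proof of Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:concl}

We have reproved the redundancy bounds of Sun and Ge for $\ell$-read codes. For $\ell=2$, one signed difference and one family of syndromes replace the classification of close pairs, the auxiliary codes, and the parity analysis. The same argument determines the optimum for $d=3$ up to $o(1)$ and saves $2\log_q\log_q n$ for $d=5$. It does not determine the coefficient of $\log_q\log_q n$ in two cases. For $d=4$ and $q\geq 3$ the bounds leave it between one and two, and for $d=5$ between zero and two.

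\end{document}
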